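\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[2]{|#1\rangle\!\langle #2|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\id}{\mathds{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Perturbation Theory for Gapped Parent Hamiltonians of PEPS in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

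\begin{abstract}
This article concerns the stability of parent Hamiltonians of projected entangled pair states (PEPS) under local perturbations. The known stability theorems need two inputs: spectral gaps on finite regions, and local topological quantum order. We prove that the first implies the second for translation invariant injective and $G$-injective PEPS in every spatial dimension, and for all on-site deformations of string-net models. No closeness to a fixed point is assumed. The proof sews many local ground states into one and compares the information stored in the result with the dimension of the ground space. When the gap is uniform over all subsystems we also determine the phase in two cases, without assuming a gapped path. An injective PEPS in any dimension is a quasi-local unitary image of a product state, and a deformed $\Z_N$ toric code lies in the toric code phase up to an invertible state. This carries the picture of Szehr and Wolf, in which a parent Hamiltonian is a fixed point model on large scales, from chains to higher dimensions and to topological order.
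\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to find out when a tensor network model represents a phase of matter, in the sense that its spectral gap survives every weak local perturbation, and to say which phase this is.

On a chain both questions are settled. The parent Hamiltonian of an injective matrix product state (MPS) is gapped \cite{FNW}, and its gap is stable \cite{MZ,CMPS}. Szehr and Wolf \cite{SW} explained this by renormalization: after blocking and a local change of basis, the Hamiltonian is a perturbation of a classical one, to which Yarotsky's theory \cite{Yar} applies. Their argument rests on the convergence of the powers of a fixed finite-dimensional transfer operator. For projected entangled pair states (PEPS) there is no such operator, and the conclusion can fail, because an injective PEPS may be critical or have long-range order \cite{VWPC}. A gap must therefore be assumed. The question is whether anything else must be.

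Until now a second assumption has been needed. The stability theorems of \cite{BHM,MZ,NSY} require, besides gaps, \emph{local topological quantum order} (LTQO): all ground states of a ball look alike near its centre. For general frustration-free Hamiltonians this does not follow from the gaps, as the classical Ising model shows. Cirac, Michalakis, P\'erez-Garc\'ia and Schuch \cite{CMPS} took up the stability problem for PEPS and showed that LTQO persists along paths with a uniform local gap. For particular models it has been proved by cluster expansions, first for decorated AKLT models \cite{LMY} and recently for the hexagonal one \cite{JNY}. In the other direction, a locality assumption on the boundary states of a PEPS is known to imply a gap \cite{KLP}. Results on the phase of a PEPS have assumed a gap along an entire path to a fixed point \cite{SPC,GMC}, or tensors close to isometries \cite{BSCT}. The classification theorems of \cite{KR,KKMR} start from exact entanglement conditions, which exclude a nonzero correlation length.

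We prove that for PEPS the gaps imply LTQO, and hence stability (Theorem~\ref{thm:main}). We assume a uniform gap on cubes and an inverse polynomial gap on boxes with a slit. The result covers injective and $G$-injective PEPS in every dimension, as well as deformed string-nets. Under a uniform gap on all subsystems we then show that an injective PEPS is a product state in a quasi-local basis (Theorem~\ref{thm:inj}), and that a deformed toric code is a toric code on large scales (Theorem~\ref{thm:tc}).

Several ideas come from elsewhere. The implication from gap to LTQO is a quantum counterpart of the theorem of Stroock and Zegarli\'nski on Glauber dynamics \cite{SZ}; a link between LTQO and the detectability lemma was suggested in \cite{KB}. Ground states are grown one tensor or one constraint at a time in the algorithms of \cite{STV,GS}. Our counting step is a form of the bound on random access codes \cite{Nayak}, proved by exponential moments as in \cite{AW}. Coarse-graining a topological state by puncturing it is used in \cite{KR,KKMR}.

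\section{Preliminaries}

This section introduces the models, the conditions we impose on them, and the stability theorem that we use.

\subsection{Notation}

We work on $\Z^d$ or on a discrete torus, with the maximum distance and balls $b_x(r)$. Each site carries a finite-dimensional Hilbert space $\cH_x$. An \emph{interaction} is a family of orthogonal projectors $h_X$, where $X$ is a site, an edge or a plaquette and $h_X$ acts on the sites of $X$. A bounded number of terms may share the same $X$. For a finite set $\Lambda$ put
\[
H_\Lambda=\sum_{X\subset\Lambda}h_X,\qquad \cG_\Lambda=\ker H_\Lambda ,
\]
and let $P_\Lambda$ be the projector onto $\cG_\Lambda$, extended by the identity on other sites. All our interactions are frustration free, that is $\cG_\Lambda\ne0$. The \emph{gap} of a positive operator is its smallest nonzero eigenvalue, or $\infty$ if there is none. Replacing each $h_X$ by a positive operator with the same kernel and with nonzero spectrum in a fixed compact subset of $(0,\infty)$ changes gaps by a bounded factor. The letters $C,c$ denote positive constants that are independent of the system size and may change from line to line.

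Let $A$ be an invertible operator on one site. The \emph{deformation} of an interaction by $A$ is the interaction whose terms have kernels $A^{\otimes X}\ker h_X$. Its ground spaces are $A^{\otimes\Lambda}\cG_\Lambda$. We never assume that $A$ is close to a unitary.

\subsection{PEPS and their parent Hamiltonians}\label{sec:models}

We consider three families of translation invariant models.

\emph{(a) Injective and $G$-injective PEPS} \cite{SCP}. Let $G$ be a finite group and $g\mapsto u_g$ a unitary representation on $\mathbb C^D$ that contains every irreducible representation. Each site has $2d$ virtual legs $\mathbb C^D$. Those in the positive directions carry $u$ and the others carry $\bar u$. A tensor $T:(\mathbb C^D)^{\otimes 2d}\to\cH_x$ is \emph{$G$-injective} if its kernel is the orthogonal complement of the invariant vectors. For trivial $G$ it is called \emph{injective}. For nontrivial $G$ we take $d\ge2$. Let $\Omega_e=D^{-1/2}\sum_i\ket{ii}$ on the two legs of the edge $e$. The parent interaction has one term for each site, edge and plaquette $X$, with
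\[
\ker h_X=\Big\{T^{\otimes X}\Big(\bigotimes_{e\subset X}\Omega_e\otimes\xi\Big):\ \xi\text{ a vector on the open legs of }X\Big\}.
\]
Tensors that become injective after blocking are included by treating a block as a site.

\emph{(b) Deformed string-nets} ($d=2$). These are the deformations of the Levin--Wen model \cite{LW} of a unitary fusion category; their ground states are PEPS \cite{BAV}. We use the formulation of \cite[Section~2]{Green}. The space $\cH_x$ is the direct sum of the spaces $\mathrm{Hom}(1,a_1\otimes a_2\otimes a_3\otimes a_4)$ over simple labels of the four legs. Edge terms require the two labels on an edge to match. The plaquette terms are $\id-B_p$, where $B_p$ includes the four matching conditions around $p$. All terms commute. For a rectangle $B$, composing the vertex morphisms along matching internal edges gives an evaluation map to the morphisms of the external legs. We use the fact, proved there, that this map has the same kernel as $P_B$.

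\emph{(c) Deformed toric codes} ($d=2$). These are the deformations of Kitaev's $\Z_N$ toric code \cite{Kit}. The site $x$ holds the qudits of the edges $(x,x+e_1)$ and $(x,x+e_2)$. To each unit square we assign two stabilizers $g_f$, namely its plaquette operator and the star operator of its upper right corner. Both act on the sites of the square. The terms of the undeformed model project onto the complement of $\{g_f=1\}$.

\subsection{Slit boxes and local gaps}

Let $B$ be a box. A \emph{wall} of $B$ is a section $\{x\in B:x_j=t\}$ with sites of $B$ on both sides. Order the wall lexicographically and remove a final segment of it from $B$. The remaining set $\Lambda$ is a \emph{slit box}. If the removed segment is not empty, its first site $v$ is the \emph{tip}. By adding the tip repeatedly one passes from two separate boxes to $B$.

Put $J=\{i\ne j:v-e_i\in B\}$ and
\[
\cN=v+\{x:\ |x_j|\le1,\ \ x_i\in\{-1,0\}\text{ for }i\in J,\ \ x_i=0\text{ otherwise}\}.
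\]
The nearest neighbours of $v$ in $\Lambda$ are $v\pm e_j$ and $v-e_i$, $i\in J$. The box $\cN$ lies in $\Lambda\cup v$ and contains every edge and plaquette of $\Lambda\cup v$ that contains $v$.

The next condition is the only analytic assumption of our main theorem.

\medskip\noindent\textbf{Condition (LG):} There are $\gamma>0$ and $\zeta\ge0$ such that $\gap H_Q\ge\gamma$ for every cube $Q$ and $\gap H_\Lambda\ge\gamma|\Lambda|^{-\zeta}$ for every slit box $\Lambda$.

\medskip\noindent The remaining two conditions are algebraic. By Lemma~\ref{lem:models} they hold for all models of Section~\ref{sec:models}.

\medskip\noindent\textbf{Condition (S):} For every slit box with a tip there are finitely many operators $a_i$ on $\cN$, depending up to translation only on $(j,J)$, such that
\begin{enumerate}
\item[(i)] each $a_i$ maps $\cG_\Lambda\otimes\cH_v$ into $\cG_{\Lambda\cup v}$;
\item[(ii)] no nonzero vector of $\cG_{\cN\setminus v}\otimes\cH_v$ is annihilated by all $a_i$.
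\end{enumerate}

\noindent\textbf{Condition (E):} For cubes $Q$ of growing size, $\log\dim\cG_Q=o(|Q|)$.

\medskip Under (S) we rescale the $a_i$ so that $m=\sum_ia_i^\dagger a_i\le\id$. There are finitely many pairs $(j,J)$. Hence (ii) gives a constant $\kappa>0$, the same for all slit boxes, with
\begin{equation}\label{eq:kappa}
P_\Lambda mP_\Lambda\ge\kappa P_\Lambda .
\end{equation}

\subsection{Stability of the spectral gap under LTQO}

We quote the theorem of Nachtergaele, Sims and Young in the form that we need. A state $\omega$ of the infinite system has \emph{zero energy} if $\omega(h_X)=0$ for all terms. We write $H_\omega$ for its GNS Hamiltonian.

\begin{theorem}[{\cite[Section 2.2]{NSY}}]\label{thm:nsy}
Let $\omega$ be a zero energy state of an interaction on $\Z^d$. Suppose that $H_\omega$ has gap at least $\gamma$, that $\gap H_{b_x(n)}$ is bounded below by an inverse polynomial in $n$, and that for all $O$ supported in $b_x(k)$
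\[
\norm{P_{b_x(k+r)}OP_{b_x(k+r)}-\omega(O)P_{b_x(k+r)}}\le(1+k)^d\,G_0(r)\,\norm O ,
\]
where $G_0$ decays faster than every power. Let $\Phi(x,n)$ be Hermitian, supported in $b_x(n)$ and of norm at most $e^{-\mu n^\theta}$, where $\mu>0$ and $0<\theta\le1$. Then for every $\gamma'\in(0,\gamma)$ there is $s_0>0$ such that the following holds for $|s|<s_0$.
\begin{enumerate}
\item For every finite $\Lambda$, the operator $H_\omega+s\sum_{b_x(n)\subset\Lambda}\Phi(x,n)$ has a gap of at least $\gamma'$ above the bottom of its spectrum.
\item The system perturbed by $s\Phi$ on all of $\Z^d$ has a ground state $\omega\circ\alpha_s$, with $\alpha_s$ a quasi-local automorphism, whose GNS Hamiltonian has a one-dimensional kernel and gap at least $\gamma'$.
\end{enumerate}
\end{theorem}

In \cite{NSY} there is one term per site. To reach that form, distribute each $h_X$ evenly over the unit cubes containing $X$. On balls of positive radius this preserves the ground spaces and changes the gaps by at most a factor $2^d$.

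\section{Stability and phase of a gapped parent Hamiltonian}

Our main theorem removes the LTQO assumption.

\begin{theorem}\label{thm:main}
Consider the parent interaction of a translation invariant injective or $G$-injective PEPS on $\Z^d$, a deformed string-net or a deformed toric code. More generally, consider any translation invariant interaction that satisfies (S) and (E). Suppose that (LG) holds.
\begin{enumerate}
\item There is exactly one zero energy state $\omega$, and for all $O$ supported in $b_x(k)$ and all $r\ge0$
\begin{equation}\label{eq:ltqo}
\norm{P_{b_x(k+r)}OP_{b_x(k+r)}-\omega(O)P_{b_x(k+r)}}\le C(1+k)\,e^{-cr}\norm O .
\end{equation}
\item $H_\omega$ has gap at least $\gamma$, and this gap is stable: both conclusions of Theorem~\ref{thm:nsy} hold.
\end{enumerate}
\end{theorem}

The perturbation need not have any symmetry. For injective MPS, (LG) always holds \cite{FNW}, so the stability of the gap in one dimension is a special case. In any dimension, (LG) follows from the finite-size criterion of \cite{FNW}: if $\sum_{h'\ne h}\norm{hh'-h\wedge h'}\le1-\gamma$ for every term $h$, then every partial sum of terms has gap at least $\gamma$. A gap proof by this criterion is therefore also a proof of stability.

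The ground state degeneracy on a torus is not changed by a deformation. Its topological nature can be lost, however, since strong deformations condense anyons \cite{Shadows}. The local gaps rule this out.

\begin{corollary}\label{cor:torus}
Under the assumptions of Theorem~\ref{thm:main}, let $P$ be the ground state projector on the torus of side $L$. Then $\norm{POP-\omega(O)P}\le Ce^{-cL}\norm O$ for every $O$ supported in a cube of side at most $L/2$.
\end{corollary}

We turn to the phase. A unitary $U$ between two spin systems on the same torus is \emph{quasi-local} if, for every $O$ supported in a set $X$ and every $r$, conjugation by $U$ or by $U^\dagger$ maps $O$ to within $C|X|e^{-c\sqrt r}\norm O$ of an operator supported within distance $r$ of $X$. A state is \emph{invertible} if its tensor product with some other state arises from a product state by evolving for a bounded time with a Hamiltonian whose terms decay faster than every power of their range.

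\begin{theorem}\label{thm:inj}
Let $\Psi=\bigotimes_xT_x\bigotimes_e\Omega_e$ be an injective PEPS on a torus of any dimension. The tensors may depend on the site. Take $\cH_x$ to be the range of $T_x$, and suppose that $\norm{T_x},\norm{T_x^{-1}}\le K$ and that $\gap H_\Lambda\ge\gamma$ for all subsets $\Lambda$. Then
\[
\Psi\ \propto\ U\bigotimes_e\Omega_e
\]
for a quasi-local unitary $U$ whose constants depend only on $d,D,K,\gamma$. In particular $\Psi$ is invertible. If $H$ is the parent Hamiltonian on the torus, then the linear path from $U^\dagger HU$ to the classical Hamiltonian $\sum_e(\id-\proj{\Omega_e}{\Omega_e})$ has gap at least $\min(\gamma,1)$.
\end{theorem}

\begin{theorem}\label{thm:tc}
Let $H$ be a deformed $\Z_N$ toric code, and suppose that on every torus every partial sum of its terms has gap at least $\gamma$. Then there is $\ell$ with the following property. On a torus of side $L\in\{3\ell,4\ell,\dots\}$ place an ancilla $\mathbb C^N$ on each edge $j$ of the square lattice of spacing $\ell$. There is a continuous path of frustration-free Hamiltonians from
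\[
H+\sum_j(\id-\proj00_j)\qquad\text{to}\qquad H'+H^{\mathrm{TC}},
\]
whose range, local strength and inverse gap are bounded independently of $L$. Here $H^{\mathrm{TC}}$ is the undeformed toric code on the ancillas. The Hamiltonian $H'$ acts on the original spins, and its unique ground state is a quasi-local unitary image of a product state, hence invertible.
\end{theorem}

\section{Proof of Stability}

\subsection{Outline of the proof}

For a Hermitian operator $Y$ supported in $\Lambda$, let
\[
f_\Lambda(Y)=\max\{\bra\psi Y\ket\psi:\ \psi\in\cG_\Lambda,\ \norm\psi=1\}.
\]
The proof has three steps.
\begin{enumerate}
\item Suppose that an observable deep inside a cube distinguishes two ground states. Then $M$ separate copies of the cube store $M$ bits.
\item We sew the copies together, one site at a time, with the operators $a_i$. These are far from unitary, and following a single vector through the process would multiply the error by a constant at every site. We follow the number $f_\Lambda(Y)$ instead and choose a new maximizing vector at each step. The errors then only add, and each is exponentially small in the distance from the tip to the observables.
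\item The resulting large cube still stores a number of bits proportional to its volume. This contradicts (E).
\end{enumerate}

\subsection{Some Lemmas}

The first lemma is a standard consequence of the detectability lemma \cite{AALV,AAV}.

\begin{lemma}\label{lem:cone}
Let $H$ be a sum of projectors $h$ of bounded range, with boundedly many acting on each site. Let $P$ project onto its kernel, and let $\gap H\ge\gamma$. For $O$ supported in $X$ and $r\ge0$ there is a product $\Pi$ of projectors $\id-h$, all supported within distance $r$ of $X$, with
\begin{equation}\label{eq:cone}
\norm{POP-\Pi OP}\le Ce^{-cr}\norm O .
\end{equation}
If $O'$ is supported in $X'$, then
\begin{equation}\label{eq:cluster}
\norm{PO'(\id-P)OP}\le Ce^{-c\dist(X,X')}\norm O\norm{O'} .
\end{equation}
\end{lemma}

\begin{proof}
Arrange the terms in a bounded number of layers with disjoint supports, and let $\Delta$ be the product of all $\id-h$, layer by layer. The detectability lemma states that $\norm{\Delta-P}\le(1+\gamma/g^2)^{-1/2}$ if each term commutes with all but at most $g$ others. Since $\Delta P=P\Delta=P$, we get $\norm{\Delta^n-P}\le e^{-cn}$. In $\Delta^nOP$, every factor outside the light cone of $O$ can be moved to the right and absorbed in $P$. Taking $n$ proportional to $r$ gives \eqref{eq:cone}. If $r<\dist(X,X')$, then $PO'\Pi OP=P\Pi O'OP=PO'OP$, which gives \eqref{eq:cluster}.
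\end{proof}

For slit boxes we have only a polynomial gap. This suffices when the observable lies deep inside a gapped cube.

\begin{lemma}\label{lem:weak}
Let $Q\subset\Lambda$ be a cube with $\gap H_Q\ge\gamma$. Let $O$ be supported at distance at least $\rho\ge1$ from the complement of $Q$, and let $m$ be supported outside $Q$ with $\norm m\le1$. Then
\[
\norm{P_\Lambda m(\id-P_\Lambda)OP_\Lambda}\le C\Big(\frac{|Q|}{\gap H_\Lambda}\Big)^{1/2}e^{-c\rho}\norm O .
\]
\end{lemma}

\begin{proof}
Let $\psi=P_\Lambda\psi$ be a unit vector and put $\phi=P_QO\psi$. The projector $P_Q$ commutes with $m$ and $P_\Lambda$, and $P_\Lambda P_Q=P_\Lambda$. Hence
\[
\norm{P_\Lambda m(\id-P_\Lambda)O\psi}^2=\norm{P_\Lambda m(\id-P_\Lambda)\phi}^2\le\frac1{\gap H_\Lambda}\sum_{X\subset\Lambda}\norm{h_X\phi}^2 .
\]
Terms inside $Q$ or disjoint from $Q$ annihilate $\phi$. There are at most $C|Q|$ others, each at distance at least $\rho-1$ from the support of $O$. For $\rho\ge2$ apply \eqref{eq:cone} to $H_Q$ with $r=\rho-2$. Such a term then commutes with $\Pi O$ and annihilates $\psi$, so $\norm{h_X\phi}\le Ce^{-c\rho}\norm O$. For $\rho=1$ this bound is trivial.
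\end{proof}

The next lemma controls one sewing step.

\begin{lemma}\label{lem:step}
Assume (S). Let $\Lambda$ be a slit box with tip $v$, and let $Y$ be Hermitian and supported in $\Lambda\setminus\cN$. Then
\[
f_{\Lambda\cup v}(Y)\ \ge\ f_\Lambda(Y)-\kappa^{-1}\norm{P_\Lambda m(\id-P_\Lambda)YP_\Lambda} .
\]
\end{lemma}

\begin{proof}
Choose a unit vector $\psi\in\cG_\Lambda\otimes\cH_v$ with $P_\Lambda Y\psi=f_\Lambda(Y)\psi$. The vectors $a_i\psi$ lie in $\cG_{\Lambda\cup v}$, and $Y$ commutes with $a_i$. Therefore
\[
f_{\Lambda\cup v}(Y)\bra\psi m\ket\psi\ \ge\ \sum_i\bra\psi a_i^\dagger Ya_i\ket\psi
= f_\Lambda(Y)\bra\psi m\ket\psi+\bra\psi m(\id-P_\Lambda)Y\ket\psi .
\]
Divide by $\bra\psi m\ket\psi$ and use \eqref{eq:kappa}.
\end{proof}

It remains to check the algebraic conditions.

\begin{lemma}\label{lem:models}
Conditions (S) and (E) hold for the models (a), (b) and (c).
\end{lemma}

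\begin{proof}
A deformation preserves dimensions, and it preserves (S) if we conjugate the $a_i$ by $A^{\otimes\cN}$. So we may undo any deformation.

\emph{(a)} After a deformation, $T$ is a partial isometry. We identify its range with the invariant vectors on the $2d$ legs. A \emph{connection} $\varphi$ on $\Lambda$ assigns an element of $G$ to each positively oriented edge of $\Lambda$. It is \emph{flat} if its holonomy around every plaquette of $\Lambda$ is trivial. Put $\ket\varphi=\bigotimes_e(u_{\varphi_e}\otimes\id)\Omega_e$. These vectors are linearly independent, because $u$ contains every irreducible representation and so the matrices $u_g$ are linearly independent. The group $G^\Lambda$ acts on the legs and permutes the $\ket\varphi$ by gauge transformations. We claim that
\begin{equation}\label{eq:flat}
\cG_\Lambda=\Big\{\,G^\Lambda\text{-invariant vectors of the form }\sum_{\varphi\text{ flat}}\ket\varphi\otimes\xi_\varphi\Big\},
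\end{equation}
where the $\xi_\varphi$ are vectors on the open legs. On a site, an edge or a plaquette $X$, every flat connection is gauge equivalent to the trivial one, so the right-hand side equals $\ker h_X$. For general $\Lambda$, the site terms thus impose invariance, the edge terms impose an expansion in the $\ket\varphi$, and by linear independence the plaquette terms impose flatness. This proves \eqref{eq:flat}. On a cube every flat connection is again gauge trivial. A ground state is then determined by $\xi_\varphi$ for the trivial $\varphi$, which gives (E).

For (S), note first that every flat connection on $\cN\setminus v$ extends to a flat connection on $\cN$. Indeed, if $J=\emptyset$ then $\cN\setminus v$ consists of two points. Otherwise, lowering the coordinates in $J$ retracts its cell complex onto a segment, so it is simply connected. In both cases the connection is gauge trivial, and so it extends.

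Let $\cL_{\rm in}$ be the tensor product of the legs of $\cN\setminus v$ that point to $v$, and $\cL_{\rm out}$ that of the legs of $v$ that are open in $\cN$. For a connection $\varphi'$ on $\cN$, let $R(\varphi')$ be the unitary on $\cL_{\rm in}$ that applies to each leg the parallel transport from its site to $v$. For a $G$-intertwiner $y:\cL_{\rm in}\to\cL_{\rm out}$ define
\begin{equation}\label{eq:ay}
a_y\big(\ket\varphi\otimes\xi\big)=\sum_{\varphi'}\ket{\varphi'}\otimes\big(yR(\varphi')\otimes\id\big)\xi ,
\end{equation}
where $\varphi'$ runs over the flat extensions of $\varphi$ to $\cN$. A gauge transformation multiplies $R(\varphi')$ on the left by the action of its value at $v$, and on the right by the inverse action of its values at the neighbours. Hence $a_y$ commutes with gauge transformations on $\cN\setminus v$, and its range is invariant at $v$. So it maps $\cG_{\cN\setminus v}$ into $\cG_\cN$. We regard it as a map of physical spaces, equal to zero on $\cG_{\cN\setminus v}^\perp$.

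The map $a_y$ does not change the connection on old edges and does not touch the other open legs. On $\cG_\Lambda$ it is therefore also given by \eqref{eq:ay}, with $\varphi$ a flat connection on $\Lambda$. All new plaquettes lie in $\cN$, so by \eqref{eq:flat} the image lies in $\cG_{\Lambda\cup v}$. This proves (i) for the operators $a_y\otimes\bra k_v$, where $y$ and $k$ run over bases.

Suppose that all $a_y$ annihilate $\sum_\varphi\ket\varphi\otimes\xi_\varphi$. By linear independence, $(yR(\varphi')\otimes\id)\xi_\varphi=0$ for all $y$ and all extensions $\varphi'$. The space $\cL_{\rm out}$ contains every irreducible representation, since for $d\ge2$ it has at least one leg. Hence the intertwiners $y$ have no common kernel, and all $\xi_\varphi$ vanish. This proves (ii).

\emph{(b)} The target of the evaluation map has dimension at most exponential in the perimeter, which gives (E). For (S) take the operators $P_\cN\proj\mu k_v$, where $\mu,k$ run over a basis of $\cH_v$ with definite labels. Property (i) holds because all terms commute. For (ii) let $0\ne\psi\in\cG_{\cN\setminus v}$; we need $\mu$ with $P_\cN(\psi\otimes\mu)\ne0$.

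If $J=\emptyset$, then $P_\cN$ only matches the labels on two opposite legs of $v$, and every pair of labels occurs for some $\mu$. Otherwise $\cN\setminus v$ is a path of five sites. Evaluation along a path is injective by semisimplicity, so $\psi$ evaluates to a nonzero morphism for some external labels. The three legs pointing to $v$ are consecutive; call their labels $a,b,c$. Attaching $\mu$ composes the morphism with an element of $\mathrm{Hom}(a\otimes b\otimes c,z)$, where $z$ labels the fourth leg of $v$. The identity of $a\otimes b\otimes c$ is a sum of maps that factor through simple objects $z$. Hence the composition is nonzero for some $\mu$, and then $P_\cN(\psi\otimes\mu)\ne0$.

\emph{(c)} The stabilizers of a square of side $n$ are independent, so the ground space has dimension $N^{2n^2-2(n-1)^2}$. This gives (E). If $J=\emptyset$ there are no new terms and we take $a=\id$. If $J=\{i\}$ there are two new unit squares, and their translates by $e_i$ are not contained in $\Lambda\cup v$. Each of the four new stabilizers shares a qudit in $\cN$ with its translate, and a Pauli operator on that qudit shifts only these two stabilizers. For each joint eigenvalue of the four, take the spectral projector followed by the Pauli operators that reset the eigenvalues to $1$. These operators commute with all stabilizers of $\Lambda$ and satisfy $\sum a^\dagger a=\id$.
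\end{proof}

\subsection{The core argument}

\begin{proposition}\label{prop:core}
Let a translation invariant interaction satisfy (S), (E) and (LG). Let $B$ be a cube of side $n$, and let $O$ be Hermitian and supported at distance $r\ge1$ from the complement of $B$. Then the expectation values of $O$ in the ground states of $B$ lie in an interval of length
\[
Cn^\beta e^{-cr}\norm O,\qquad \beta=d(3+\zeta)/2 .
\]
The constants depend only on $d,\gamma,\zeta,\kappa$ and the number of terms per site.
\end{proposition}

\begin{proof}
We may assume $r\ge2$. Subtract from $O$ the midpoint of its ground state expectation values, which at most doubles the norm, and rescale. Then $\norm O\le1$ and $f_B(O)=f_B(-O)=\delta$. We have to show that $\delta\le Cn^\beta e^{-cr}$.

\emph{The geometry.} For $z\in\Z^d$ let $B_z$ and $O_z$ be the translates of $B$ and $O$ by $(n+1)z$. A \emph{block of level $k$} is a set $2^ky+\{0,\dots,2^k-1\}^d$ with $y\in\Z^d$. The corresponding \emph{cube of level $k$} is the smallest cube that contains all $B_z$ with $z$ in the block. A cube of level $k+1$ has at most $V_k=(2^{k+1}(n+1))^d$ sites. We assemble it from $2^d$ cubes of level $k$ by joining these in pairs in direction $1$, joining the resulting boxes in pairs in direction $2$, and so on. Each join starts from two boxes separated by an empty wall and fills the wall in lexicographic order. Every intermediate region is a slit box.

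Fix $k_0$ with $\sum_{k\ge k_0}2dk^22^{-k}\le1/2$, and let $\nu$ be large. Call $z\in\{0,\dots,2^\nu-1\}^d$ \emph{good} if, for each $k$ with $k_0\le k<\nu$, its distance from the complement of its block of level $k$ exceeds $k^2$. The number $M$ of good points is at least $2^{\nu d}/2$. Let $B^*$ be the cube of level $\nu$ that contains $B$. For signs $s_z=\pm1$ put
\[
Y_s=\sum_{z\text{ good}}s_zO_z .
\]

\emph{A lower bound from sewing.} We assemble $B^*$ from the $B_z$. For each region that occurs we follow the value of $f$ on the part of $Y_s$ supported in that region. At the start these values add up to $M\delta$. No term connects two boxes separated by an empty wall, so $f$ is additive over such a pair. Each added site lowers $f$ by at most the amount in Lemma~\ref{lem:step}, which we bound by a sum over $z$ using the triangle inequality.

Consider the contribution of one good $z$ in the passage from level $k$ to level $k+1$. Let $Q$ be the cube of level $k$ containing $B_z$, with its outermost layer removed. The tip lies outside the cube of level $k$, so $Q$ is disjoint from $\cN$. The distance from the support of $O_z$ to the complement of $Q$ is at least
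\[
\rho_k=r-1\quad(k<k_0),\qquad \rho_k=r-1+k^2\quad(k\ge k_0).
\]
By Lemma~\ref{lem:weak} and (LG), each of the at most $V_k$ added sites contributes at most $CV_k^{(1+\zeta)/2}e^{-c\rho_k}$. The total contribution of $z$ is therefore at most
\[
\epsilon:=C\sum_{k\ge0}V_k^{(3+\zeta)/2}e^{-c\rho_k}\le Cn^\beta e^{-cr},
\]
which does not depend on $\nu$. We conclude that
\begin{equation}\label{eq:lower}
f_{B^*}(Y_s)\ge M(\delta-\epsilon)\qquad\text{for every choice of signs.}
\end{equation}

\emph{An upper bound from counting.} Let $t>0$. Jensen's inequality, applied to a maximizing vector, gives $e^{tf_{B^*}(Y_s)}\le\tr(P_{B^*}e^{tY_s})$. The $O_z$ commute, so the average of $e^{tY_s}$ over all signs is $\prod_z\cosh(tO_z)\le e^{Mt^2/2}$. Together with \eqref{eq:lower} this gives
\[
\delta-\epsilon\ \le\ \frac t2+\frac{\log\dim\cG_{B^*}}{tM}.
\]
Since $M\ge|B^*|/(2(n+1)^d)$, the last term tends to zero as $\nu\to\infty$, by (E). Letting $t\to0$ yields $\delta\le\epsilon$.
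\end{proof}

For later use we note that the proof needs invariance only under $(n+1)\Z^d$, and needs (S) only for tips outside the cubes $B_z$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:torus}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:models} it is enough to treat an interaction with (S) and (E). Zero energy states exist, as weak$^*$ limits of ground states of cubes. The restriction of any such state to a cube $B$ is supported in $\cG_B$. By Proposition~\ref{prop:core}, with $B$ growing, they all agree on local observables. Call this state $\omega$.

Let $O$ be supported in $b_x(k)$ with $\norm O=1$. Applying the proposition to its Hermitian and anti-Hermitian parts shows that the left-hand side of \eqref{eq:ltqo} is at most $C(1+k)^\beta e^{-cr}$. It is also at most $2$. Since $\min(2,t)\le2t^{1/\beta}$, we obtain \eqref{eq:ltqo} with a smaller $c$.

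Now let $O$ be local with $\omega(O)=0$. For every large ball $B$,
\[
\omega(O^\dagger[H_B,O])=\omega(O^\dagger H_BO)\ge\gamma\big(\omega(O^\dagger O)-\norm{P_BOP_B}^2\big).
\]
The left-hand side is independent of $B$, and the last norm tends to zero by \eqref{eq:ltqo}. Hence $H_\omega$ has a one-dimensional kernel and gap at least $\gamma$. All assumptions of Theorem~\ref{thm:nsy} are now verified.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
For large $L$, the support of $O$ lies in a ball $b_x(k)$ such that $B=b_x(k+r)$ does not wrap around the torus and $r\ge L/5$. Compress \eqref{eq:ltqo} by $P$ and use $PP_B=P$.
\end{proof}

\section{Identification of the phase}

\subsection{Proof of Theorem~\ref{thm:inj}}

An injective PEPS is obtained from a product state by a local invertible map. The following lemma uses the gaps to replace such a map by a unitary.

\begin{lemma}\label{lem:unitary}
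Let $\cK_1,\dots,\cK_M$ be spaces of dimension at most $K$, each with a distinguished unit vector $\ket0$. Place them at sites $x_1,\dots,x_M$ of a torus, at most $K$ per site. Let $\cH$ be the Hilbert space of a spin system on the torus and $\Gamma:\bigotimes_\alpha\cK_\alpha\to\cH$ a linear bijection. Assume the following for every $\alpha$.
\begin{enumerate}
\item If $O$ acts on $\cK_\alpha$, then $\Gamma O\Gamma^{-1}$ is supported in $b_{x_\alpha}(R)$ and has norm at most $K\norm O$.
\item There are operators $0\le k_\alpha\le K$ supported in $b_{x_\alpha}(R)$ such that $H_\alpha=k_1+\dots+k_\alpha$ has gap at least $\gamma$ and kernel $\cG_\alpha=\Gamma(\ket0^{\otimes\alpha}\otimes\cK_{\alpha+1}\otimes\dots\otimes\cK_M)$.
\end{enumerate}
There is $\ell_0=\ell_0(d,R,K,\gamma)$ with the following property. Suppose that $\{1,\dots,M\}$ splits into $n$ intervals, on each of which the sites $x_\alpha$ have mutual distance greater than $\ell_0$. Then there is a quasi-local unitary $U$ with $U\ket{0\cdots0}\propto\Gamma\ket{0\cdots0}$, whose constants depend only on $d,R,K,\gamma,n$.
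\end{lemma}

\begin{proof}
\emph{One step.} Put $H_0=0$ and $\cG_0=\cH$. At $x_\alpha$ add an ancilla $\mathbb C\ket\emptyset\oplus\cK_\alpha$. The Hamiltonian $H_{\alpha-1}+k_\alpha\otimes(\id-\proj\emptyset\emptyset)$ has gap at least $\gamma$. Its kernel is
\[
(\cG_{\alpha-1}\otimes\ket\emptyset)\ \oplus\ (\cG_\alpha\otimes\cK_\alpha),
\]
and the two summands have the same dimension. Extend $\ket0$ to an orthonormal basis of $\cK_\alpha$, put $a_i=\Gamma\proj0i_\alpha\Gamma^{-1}$, and consider the local operator
\[
a=\id\otimes\proj0\emptyset+\sum_{i\ge1}a_i\otimes\proj i\emptyset .
\]
With $P_\alpha$ the projector onto $\cG_\alpha$, the compression of $a$ to the kernel is the map
\[
S:\ \psi\otimes\ket\emptyset\ \longmapsto\ P_\alpha\psi\otimes\ket0+\sum_{i\ge1}a_i\psi\otimes\ket i,\qquad\psi\in\cG_{\alpha-1}.
\]
We have $\psi=a_0\psi+\sum_{i\ge1}\Gamma\proj i0_\alpha\Gamma^{-1}a_i\psi$ and $a_0\psi\in\cG_\alpha$. Hence $\norm{(\id-P_\alpha)\psi}^2\le K^3\sum_{i\ge1}\norm{a_i\psi}^2$. It follows that $S$ is a bijection from the first summand to the second, with singular values in $[K^{-3/2},K^{3/2}]$. Let $V$ be the unitary between the summands given by its polar decomposition. For $\psi\in\cG_\alpha$, the maps $S$ and $S^\dagger$ exchange $\psi\otimes\ket\emptyset$ and $\psi\otimes\ket0$. So
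\begin{equation}\label{eq:fix}
V(\psi\otimes\ket\emptyset)=\psi\otimes\ket0\qquad(\psi\in\cG_\alpha).
\end{equation}

We implement $V$ locally with Hastings' filter \cite{Has,BMNS}. Choose a real even function $\chi$ with integral one, with $|\chi(t)|\le Ce^{-|t|^{0.9}}$, and with Fourier transform vanishing outside $(-\gamma,\gamma)$. Let $Y=\int\chi(t)\,\tau_t(a+a^\dagger)\,dt$, where $\tau_t$ is the Heisenberg evolution of the Hamiltonian above. Then $Y$ preserves the kernel and equals $S+S^\dagger$ on it. By the Lieb--Robinson bound, $Y$ is within $Ce^{-r^{3/4}}$ of a Hermitian operator supported in $b_{x_\alpha}(r)$.

Let $F$ be a real, odd, smooth function of compact support that equals $1$ on $[K^{-3/2},K^{3/2}]$. By Fourier inversion $\norm{F(Y)-F(Y')}\le C\norm{Y-Y'}$ for Hermitian $Y'$. So $Z_\alpha=\frac\pi2(F(Y)-\id)$ is localized in the same way as $Y$. On the kernel, $F(Y)$ is the involution $V+V^\dagger$, and hence $e^{iZ_\alpha}=V+V^\dagger$ there.

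\emph{The unitary.} Put $W=e^{iZ_M}\cdots e^{iZ_1}$, and let $\Psi$ be a unit vector spanning $\cG_M$. By induction, $W$ maps $\cH\otimes\ket{\emptyset\cdots\emptyset}$ onto $\Psi\otimes\bigotimes_\alpha\cK_\alpha$. Thus
\begin{equation}\label{eq:defU}
W(\phi\otimes\ket{\emptyset\cdots\emptyset})=\Psi\otimes U^\dagger\phi
\end{equation}
defines a unitary $U$, and \eqref{eq:fix} gives $U^\dagger\Psi=\ket{0\cdots0}$.

\emph{Locality of $W$.} A product of $n$ quasi-local unitaries is quasi-local, with constants depending on $n$. So it suffices to treat the factors that belong to one interval. Put $\rho=\lfloor\ell_0/2\rfloor$ and write $Z_\alpha=\sum_{r\ge\rho}Z_{\alpha,r}$, with $Z_{\alpha,r}$ Hermitian and supported in $b_{x_\alpha}(r)$, and $\norm{Z_{\alpha,r}}\le Ce^{-r^{3/4}}$ for $r>\rho$. View the product as the evolution that switches on the $Z_\alpha$ one after another, each for unit time.

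The terms $Z_{\alpha,\rho}$ act on disjoint balls. In the interaction picture with respect to them, the evolution is generated by terms supported in $b_{x_\alpha}(3r)$, $r>\rho$, with time-integrated norms $J_{\alpha,r}=\norm{Z_{\alpha,r}}$. Let $O$ be supported in $X$, and let $O'$ be supported at distance greater than $s$ from $X$. The Lieb--Robinson iteration \cite{NSY1}, with the time ordering dropped, bounds the commutator of the evolved $O$ with $O'$ by $2\norm O\norm{O'}\sum\prod2J_{\alpha,r}$. The sum runs over chains of successively overlapping supports that lead from $X$ to the support of $O'$. The diameters in such a chain add up to at least $s$, so their square roots add up to at least $\sqrt s$. The sum is therefore at most $|X|e^{-\sqrt s}\sum_{k\ge1}\eta^k$, where
\[
\eta=C\sum_{r>\rho}(6r+1)^{2d}\,e^{\sqrt{6r}-r^{3/4}} .
\]
Choose $\ell_0$ so that $\eta\le1/2$. Averaging over the unitaries supported outside the $s$-neighbourhood of $X$ turns the commutator bound into the required approximation. The inverse evolution is treated in the same way.

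\emph{Locality of $U$.} Let $O$ act on the $\cK_\alpha$, extended by zero on the vectors $\ket\emptyset$. By \eqref{eq:defU}, $UOU^\dagger$ is the partial expectation of $W^\dagger OW$ in $\ket{\emptyset\cdots\emptyset}$. If $O$ acts on $\cH$, then $U^\dagger OU$ is the partial expectation of $WOW^\dagger$ in $\Psi$, compressed to $\bigotimes_\alpha\cK_\alpha$. These operations increase neither norms nor supports. Hence $U$ is quasi-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Given an ordering $x_1,x_2,\dots$ of the sites, let $\cK_\alpha$ consist of both legs of all edges from $x_\alpha$ to earlier sites, with $\ket0=\bigotimes\Omega_e$. Let $\Gamma=\bigotimes_xT_x$, and let $k_\alpha$ be the sum of the terms whose last site is $x_\alpha$. Then $H_\alpha=H_{\{x_1,\dots,x_\alpha\}}$, and both assumptions of Lemma~\ref{lem:unitary} hold with constants independent of the ordering. Colour the sites greedily with $(2\ell_0+1)^d$ colours so that sites of equal colour have distance greater than $\ell_0$, and order them by colour. The lemma gives $U$.

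The two Hamiltonians in the theorem have the same kernel and gaps at least $\gamma$ and $1$, which proves the statement on the linear path. Invertibility follows from the swap argument of \cite{ANW}. Take a second copy of the $\cK_\alpha$, and let $s_\alpha$ be the swap of the two copies of $\cK_\alpha$, conjugated by $U\otimes\id$. The $s_\alpha$ are commuting quasi-local involutions, and $\prod_\alpha s_\alpha=\exp\big(\frac{i\pi}2\sum_\alpha(\id-s_\alpha)\big)$ maps $\phi\otimes\ket{0\cdots0}$ to $U\ket{0\cdots0}\otimes U^\dagger\phi$. Take $\phi$ to be a product vector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tc}}

We need to impose further constraints on a gapped Hamiltonian without closing its gap. The next lemma applies the angle criterion of \cite{FNW} inside the ground space.

\begin{lemma}\label{lem:add}
Let $H$ and $P$ be as in Lemma~\ref{lem:cone}. Let $q_k$ be commuting idempotents that map $\ker H$ into itself. Assume that $q_k$ is supported in $b_{y_k}(R)$, that $\norm{q_k}\le K$ and $\norm{q_kP}\le K_0$ with $K,K_0\ge1$, and that at most $K$ of the $y_k$ lie at any site. Let $p_k$ project onto the orthogonal complement of $\ker q_k\cap\ker H$ in $\ker H$.
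\begin{enumerate}
\item We have $\norm{[p_k,p_l]}\le CK^4e^{-c(\dist(y_k,y_l)-2R)}$, where $C,c$ depend only on $K_0$ and the constants in Lemma~\ref{lem:cone}.
\item There is $\eta=\eta(K_0)>0$ such that, if $\sum_l\norm{[p_k,p_l]}\le\eta$ for all $k$, then $H+\sum_kq_k^\dagger q_k$ has a gap bounded below in terms of $d,\gamma,R,K$ and the constants in Lemma~\ref{lem:cone}.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero singular values of an idempotent are at least one. So $m_k=Pq_k^\dagger q_kP$ satisfies $p_k\le m_k\le K_0^2p_k$, and $p_k=F(m_k)$ for a smooth compactly supported $F$ depending only on $K_0$. By Fourier inversion $\norm{[p_k,p_l]}\le C\norm{[m_k,m_l]}$. The first claim now follows from \eqref{eq:cluster}.

For $\psi\in\ker H$, the vector $(\id-q_k)(\id-q_l)\psi$ is annihilated by $p_k$ and $p_l$. It differs from $\psi$ by at most $K_0(1+K_0)(\norm{p_k\psi}+\norm{p_l\psi})$. Hence the gap of $p_k+p_l$ is bounded below in terms of $K_0$. Decompose the two projectors into common blocks of dimension one and two. On a two-dimensional block with angle $\vartheta\in(0,\pi/2)$, the sum has eigenvalues $1\pm\cos\vartheta$ and the commutator has norm $\sin\vartheta\cos\vartheta$. The gap bounds $\sin\vartheta$ from below, so
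\[
p_kp_l+p_lp_k\ge-C(K_0)\,\norm{[p_k,p_l]}\,(p_k+p_l).
\]
For small $\eta$, summing over pairs gives $(\sum_kp_k)^2\ge\frac12\sum_kp_k$.

Let $\psi$ be orthogonal to the kernel of $H+\sum_kq_k^\dagger q_k$. Then so is $P\psi$, and therefore $\norm{P\psi}^2\le2\sum_k\norm{q_kP\psi}^2$. Write $q_kP\psi=Pq_k\psi-E_k\psi$ with $E_k=Pq_k(\id-P)$. The operator $\sum_kE_k^\dagger E_k$ has the same norm as the block matrix $(E_kE_l^\dagger)_{k,l}$. This norm is at most $\sup_k\sum_l\norm{E_kE_l^\dagger}$, which is bounded by \eqref{eq:cluster}. Thus
\[
\norm\psi^2\le4\sum_k\norm{q_k\psi}^2+C\norm{(\id-P)\psi}^2\le4\sum_k\norm{q_k\psi}^2+\frac C\gamma\bra\psi H\ket\psi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
Write $\tilde O$ for the conjugate of an operator $O$ by the product of the deformations $A$ on all sites. The terms of $H$ have kernels $\{\tilde g_f=1\}$. The plan is to show that long deformed string operators are almost unitary after a suitable weighting, and to use them to move the toric code to the ancillas.

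\emph{Step 1: LTQO in the presence of two anyons.} Let $B=b_x(r)$. For at most two stabilizers of $B$, change the eigenvalue that the term prescribes, and repeat this change with period $2r+2$ in both directions. For large $r$ the resulting interaction has a gap on all finite regions, bounded below independently of $r$ and of the change. To see this, omit the changed terms, which leaves a gapped partial sum. Restore the translates of the first changed term by Lemma~\ref{lem:add}, taking for $q_k$ the identity minus the prescribed spectral idempotent of $\tilde g_f$. Here $R$ and $K$ do not depend on $r$, so part~1 of the lemma verifies the assumption of part~2 once $r$ is large. Replace $q_k^\dagger q_k$ by the projector with the same kernel, and repeat for the second changed term.

The ground space dimensions are unchanged. The sewing operators of Lemma~\ref{lem:models}(c) still work for tips outside the translates of $B$, because they commute with all old stabilizers. So the proof of Proposition~\ref{prop:core} applies, with constants independent of $r$. We use it for $O=\tilde\sigma^\dagger\tilde\sigma$, where $\sigma$ is a Pauli operator at $x$. Let $\psi$ be any vector on a large torus that is a joint eigenvector of the $\tilde g_f$ in $b_x(r)$, with at most two eigenvalues different from $1$. Then
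\begin{equation}\label{eq:onestep}
\log\frac{\norm{\tilde\sigma\psi}}{\norm\psi}=s+\cO(e^{-cr}),
\end{equation}
where $s$ is uniformly bounded and, for fixed $r$, depends only on $\sigma$ and on the pattern of eigenvalues as seen from $x$.

\emph{Step 2: the coarse lattice.} Let $\ell$ be a large multiple of $20$, and put $r=\ell/10$ and $\varepsilon=\ell e^{-cr}$. The stars at the points of $\ell\Z^2$ and the plaquettes at the points of $\ell\Z^2+(\ell/2,\ell/2)$ are called \emph{holes}. Let $H_\circ$ be the sum of all other terms, and $\cG$ its kernel.

For a coarse edge $j$, let $Z_j$ be the straight $Z$-string along it, which joins two star holes. Let $X_j$ be the straight dual $X$-string that crosses it and joins two plaquette holes. These are the Pauli operators of $2(L/\ell)^2$ independent \emph{coarse qudits}, and they commute with all stabilizers other than the holes. Those stabilizers are independent, so by counting dimensions their joint fixed space is exactly the space of the coarse qudits. On this space each hole stabilizer equals the corresponding star or plaquette operator of the coarse lattice.

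On $\cG$, the stabilizer $\tilde g_f$ of a hole also equals the deformed closed string around the square of radius $\ell/4$ centred at the hole. Apply this string one factor at a time. It stays at distance greater than $r$ from all holes, and each partial string has two ends. By \eqref{eq:onestep}, the string multiplies the norms of all vectors of $\cG$ by a common factor, up to $e^{\cO(\varepsilon)}$. Since $\tilde g_f^N=\id$, this factor is itself $e^{\cO(\varepsilon)}$. So the restriction of $\tilde g_f$ to $\cG$ is within $\cO(\varepsilon)$ of a unitary, and its spectral idempotents are within $\cO(\varepsilon)$ of their adjoints. In particular, the joint eigenspaces of two holes in $\cG$ are orthogonal up to $\cO(\varepsilon)$.

\emph{Step 3: weighting the anyons.} Label the eigenvalues of a star hole by charges in $\Z_N$. If $j$ runs from $x$ to $y=x+\ell e_i$, then $\tilde Z_j$ changes the charges $(a,b)$ at $(x,y)$ to $(a+1,b-1)$. Apply its factors in order, starting at $x$. The balls of radius $r$ around the first half of them contain no hole except possibly $x$, and those around the second half contain no hole except possibly $y$. By \eqref{eq:onestep}, $\tilde Z_j$ therefore increases the logarithm of the norm of a vector in $\cG$ with charges $(a,b)$ by
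\[
u_i(a)+v_i(b)+\cO(\varepsilon).
\]
The functions $u_i,v_i$ are bounded by $C\ell$ and depend neither on $x$ nor on $L$.

The $\tilde Z_j$ commute. Compare the two orders of the edges leaving $x$, and then the two orders of an edge entering $x$ and the edge leaving it in direction $1$. All charges at the three holes involved occur in $\cG$. Up to $\cO(\varepsilon)$ we find
\[
u_1(a)+u_2(a+1)=u_2(a)+u_1(a+1),\qquad u_1(a)+v_i(a+1)=v_i(a)+u_1(a-1).
\]
Thus $u_2(a)-u_1(a)$ and $v_i(a)+u_1(a-1)$ are constant up to $\cO(\varepsilon)$. Write $u_1$ minus its mean over $\Z_N$ as $w(a+1)-w(a)$, with $|w|\le C\ell$. Then
\[
u_i(a)+v_i(b)=w(a+1)+w(b-1)-w(a)-w(b)+c_i+\cO(\varepsilon)
\]
with constants $c_i$, and $\tilde Z_j^N=\id$ forces $c_i=\cO(\varepsilon)$. The same argument on the dual lattice gives a weight for the plaquette holes.

Let $\Theta$ be the product over all holes of $e^{-w(\text{charge})}$, each factor being a polynomial in the corresponding $\tilde g_f$, and put $\hat O=\Theta\tilde O\Theta^{-1}$. The operator $\hat Z_j$ permutes the joint eigenspaces of its two end points in $\cG$, and on each it preserves norms up to $e^{\cO(\varepsilon)}$. These spaces are almost orthogonal by Step~2. So the restriction of $\hat Z_j$ to $\cG$ is within $\cO(\varepsilon)$ of a unitary, and the same holds for $\hat X_j$.

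Now add the ancillas, and let $\cG$ include them as a tensor factor. Let $q$ be an orthogonal projector on a bounded number of neighbouring coarse qudits and ancillas. Expanding it in Pauli operators, we see that $\hat q$ is an idempotent that preserves $\cG$, is supported in a ball of radius $C\ell$ and has norm at most $e^{C\ell}$. Its restriction $Q$ to $\cG$ satisfies $\norm{Q-Q^\dagger}=\cO(\varepsilon)$. If $p$ projects onto the range of $Q^\dagger$, then $Q-p=(Q-Q^\dagger)p$. Hence
\begin{equation}\label{eq:near}
\norm{Q-p}=\cO(\varepsilon).
\end{equation}

\emph{Step 4: the path.} Let $q_k$ run over the toric code projectors on the coarse qudits and the projectors $\id-\proj00_j$ on the ancillas. Let $s_j$ swap the coarse qudit $j$ with its ancilla. For $0\le\theta\le\pi/2$, let $q_k(\theta)$ be the conjugate of $q_k$ by $\prod_je^{i\theta s_j}$, and put
\[
H(\theta)=H_\circ+\sum_k\hat q_k(\theta)^\dagger\hat q_k(\theta).
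\]
The $q_k(\theta)$ commute and have a common kernel of dimension $N^2$, so $H(\theta)$ is frustration free. Apply Lemma~\ref{lem:add} to $H_\circ$ with $R=C\ell$, $K=e^{C\ell}$ and $K_0=2$. For a given $k$ there are $\cO(\ell^2)$ indices $l$ within distance $\ell^2$, and for them $\norm{[p_k,p_l]}=\cO(\varepsilon)$ by \eqref{eq:near}. By part~1 of the lemma, the other indices contribute at most $Ce^{C\ell-c\ell^2}$ in total. Both contributions tend to zero as $\ell\to\infty$. Fix $\ell$ so large that part~2 applies. Then $H(\theta)$ is gapped uniformly in $\theta$ and $L$.

The kernel of $H(0)$ equals that of $H+\sum_j(\id-\proj00_j)$, so the linear path between these two is gapped and frustration free. At $\theta=\pi/2$ the coarse qudits and the ancillas have been exchanged. Hence $H(\pi/2)=H'+H^{\mathrm{TC}}$ with
\[
H'=H_\circ+\sum_j\hat n_j^\dagger\hat n_j ,
\]
where $n_j$ is the projector $\id-\proj00$ on the coarse qudit $j$.

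\emph{Step 5: the remainder.} For each stabilizer $g_f$ other than a hole, let $t_f$ be a Pauli string from $f$ to a nearest hole of the same type. It shifts the eigenvalue of $g_f$ by one unit and commutes with the other such stabilizers. Multiply $t_f$ by powers of nearby $X_j,Z_j$ so that it commutes with all coarse Pauli operators. Next order the $f$ arbitrarily and, for $f<f'$, multiply $t_{f'}$ by the power of $g_f$ that makes it commute with $t_f$. This affects no other commutation relation. After adjusting phases, $(g_f,t_f)$ and $(Z_j,X_j)$ are the Pauli operators of $2L^2$ independent qudits, each supported in a ball of radius $C\ell$. They define a unitary $\Gamma_0$ from a tensor product of $2L^2$ registers onto the space of the original spins.

Apply Lemma~\ref{lem:unitary} to $\Gamma=\Theta\,(\bigotimes_xA)\,\Gamma_0$, with the terms of $H'$ as the $k_\alpha$. List the registers $f$ first and the registers $j$ afterwards, each group ordered by colour as before. Every $H_\alpha$ is then either a partial sum of $H$, or $H_\circ$ plus some of the $\hat n_j^\dagger\hat n_j$. The former are gapped by assumption. The latter are gapped by Step~4, since the assumption of Lemma~\ref{lem:add} passes to subfamilies. So the ground state of $H'$ is a quasi-local unitary image of a product state. It is invertible by the last paragraph of the proof of Theorem~\ref{thm:inj}.
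\end{proof}

\section{Discussion}

We have shown that for PEPS the stability problem reduces to the gap problem. Two algebraic properties are responsible: local ground states can be sewn together, and their number is only exponential in the size of the boundary. With a gap, sewing does not disturb the interior of a region, and so the interior cannot store information. Theorems~\ref{thm:inj} and~\ref{thm:tc} show in addition that the one-dimensional picture of \cite{SW} survives. The gaps take over the role of the convergence of the transfer operator, and on large scales the model again becomes its fixed point, up to an invertible state.

The results are conditional on the gaps, as they must be, and the assumption concerns the parent Hamiltonian itself. A strongly deformed toric code, for instance, is topologically trivial. It can be the ground state of a different gapped Hamiltonian, while its finite-range parent Hamiltonian is gapless \cite{MWA}. This agrees with Corollary~\ref{cor:torus}, by which (LG) fails in all our models whenever a local observable distinguishes the ground states on large tori.

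Three questions remain open here. First, we do not know whether the polynomial bound for slit boxes in (LG) follows from the gap on cubes. Second, we have not shown that the unitary of Theorem~\ref{thm:inj} is generated by a local Hamiltonian without a second copy. In three and more dimensions, locality-preserving unitaries are not expected to have this property in general \cite{HFH}. Third, for non-abelian groups and general string-nets we have proved stability and the topological nature of the degeneracy, but not the analogue of Theorem~\ref{thm:tc}. Step~1 of its proof does not carry over, because a periodic array of non-abelian anyons violates (E).

\begin{thebibliography}{99}
\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner, \emph{Finitely correlated states on quantum spin chains}, Commun. Math. Phys. \textbf{144}, 443 (1992).
\bibitem{MZ} S.~Michalakis and J.~P.~Zwolak, \emph{Stability of frustration-free Hamiltonians}, Commun. Math. Phys. \textbf{322}, 277 (2013).
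\bibitem{CMPS} J.~I.~Cirac, S.~Michalakis, D.~P\'erez-Garc\'ia and N.~Schuch, \emph{Robustness in projected entangled pair states}, Phys. Rev. B \textbf{88}, 115108 (2013).
\bibitem{SW} O.~Szehr and M.~M.~Wolf, \emph{Perturbation theory for parent Hamiltonians of matrix product states}, J. Stat. Phys. \textbf{159}, 752 (2015).
\bibitem{Yar} D.~A.~Yarotsky, \emph{Ground states in relatively bounded quantum perturbations of classical lattice systems}, Commun. Math. Phys. \textbf{261}, 799 (2006).
\bibitem{VWPC} F.~Verstraete, M.~M.~Wolf, D.~P\'erez-Garc\'ia and J.~I.~Cirac, \emph{Criticality, the area law, and the computational power of projected entangled pair states}, Phys. Rev. Lett. \textbf{96}, 220601 (2006).
\bibitem{BHM} S.~Bravyi, M.~B.~Hastings and S.~Michalakis, \emph{Topological quantum order: stability under local perturbations}, J. Math. Phys. \textbf{51}, 093512 (2010).
\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young, \emph{Stability of the bulk gap for frustration-free topologically ordered quantum lattice systems}, Lett. Math. Phys. \textbf{114}, 24 (2024), arXiv:2102.07209.
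\bibitem{LMY} A.~Lucia, A.~Moon and A.~Young, \emph{Stability of the spectral gap and ground state indistinguishability for a decorated AKLT model}, arXiv:2209.01141.
\bibitem{JNY} T.~Jackson, B.~Nachtergaele and A.~Young, \emph{Local topological quantum order and spectral gap stability for the AKLT models on the hexagonal and Lieb lattices}, arXiv:2605.12184.
\bibitem{KLP} M.~J.~Kastoryano, A.~Lucia and D.~P\'erez-Garc\'ia, \emph{Locality at the boundary implies gap in the bulk for 2D PEPS}, Commun. Math. Phys. \textbf{366}, 895 (2019).
\bibitem{SPC} N.~Schuch, D.~P\'erez-Garc\'ia and J.~I.~Cirac, \emph{Classifying quantum phases using matrix product states and projected entangled pair states}, Phys. Rev. B \textbf{84}, 165139 (2011).
\bibitem{GMC} Y.~Ge, A.~Moln\'ar and J.~I.~Cirac, \emph{Rapid adiabatic preparation of injective PEPS and Gibbs states}, Phys. Rev. Lett. \textbf{116}, 080503 (2016).
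\bibitem{BSCT} D.~Baruah, G.~Styliaris, J.~I.~Cirac and R.~Trivedi, \emph{Dissipative preparation of injective tensor network states}, arXiv:2605.25089.
\bibitem{KR} I.~H.~Kim and D.~Ranard, \emph{Classifying 2D topological phases: mapping ground states to string-nets}, arXiv:2405.17379.
\bibitem{KKMR} I.~Kim, A.~Kitaev, M.~Moses and D.~Ranard, \emph{Why 2D topological phases are classified by anyons, up to invertible states}, arXiv:2612.49215.
\bibitem{SZ} D.~W.~Stroock and B.~Zegarli\'nski, \emph{The logarithmic Sobolev inequality for discrete spin systems on a lattice}, Commun. Math. Phys. \textbf{149}, 175 (1992).
\bibitem{KB} M.~J.~Kastoryano and F.~G.~S.~L.~Brand\~ao, \emph{Quantum Gibbs samplers: the commuting case}, Commun. Math. Phys. \textbf{344}, 915 (2016).
\bibitem{STV} M.~Schwarz, K.~Temme and F.~Verstraete, \emph{Preparing projected entangled pair states on a quantum computer}, Phys. Rev. Lett. \textbf{108}, 110502 (2012).
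\bibitem{GS} A.~Gily\'en and O.~Sattath, \emph{On preparing ground states of gapped Hamiltonians: an efficient quantum Lov\'asz local lemma}, Proc. FOCS (2017).
\bibitem{Nayak} A.~Nayak, \emph{Optimal lower bounds for quantum automata and random access codes}, Proc. FOCS (1999).
\bibitem{AW} R.~Ahlswede and A.~Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inf. Theory \textbf{48}, 569 (2002).
\bibitem{SCP} N.~Schuch, J.~I.~Cirac and D.~P\'erez-Garc\'ia, \emph{PEPS as ground states: degeneracy and topology}, Ann. Phys. \textbf{325}, 2153 (2010).
\bibitem{LW} M.~A.~Levin and X.-G.~Wen, \emph{String-net condensation: a physical mechanism for topological phases}, Phys. Rev. B \textbf{71}, 045110 (2005).
\bibitem{BAV} O.~Buerschaper, M.~Aguado and G.~Vidal, \emph{Explicit tensor network representation for the ground states of string-net models}, Phys. Rev. B \textbf{79}, 085119 (2009).
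\bibitem{Green} D.~Green, P.~Huston, K.~Kawagoe, D.~Penneys, A.~Poudel and S.~Sanford, \emph{Enriched string-net models and their excitations}, Quantum (2024), arXiv:2305.14068.
\bibitem{Kit} A.~Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann. Phys. \textbf{303}, 2 (2003).
\bibitem{Shadows} J.~Haegeman, V.~Zauner, N.~Schuch and F.~Verstraete, \emph{Shadows of anyons and the entanglement structure of topological phases}, Nat. Commun. \textbf{6}, 8284 (2015).
\bibitem{AALV} D.~Aharonov, I.~Arad, U.~Vazirani and Z.~Landau, \emph{The detectability lemma and its applications to quantum Hamiltonian complexity}, New J. Phys. \textbf{13}, 113043 (2011).
\bibitem{AAV} A.~Anshu, I.~Arad and T.~Vidick, \emph{Simple proof of the detectability lemma and spectral gap amplification}, Phys. Rev. B \textbf{93}, 205142 (2016).
\bibitem{Has} M.~B.~Hastings, \emph{Solving gapped Hamiltonians locally}, Phys. Rev. B \textbf{73}, 085115 (2006).
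\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Commun. Math. Phys. \textbf{309}, 835 (2012).
\bibitem{NSY1} B.~Nachtergaele, R.~Sims and A.~Young, \emph{Quasi-locality bounds for quantum lattice systems I}, J. Math. Phys. \textbf{60}, 061101 (2019).
\bibitem{ANW} P.~Arrighi, V.~Nesme and R.~Werner, \emph{Unitarity plus causality implies localizability}, J. Comput. Syst. Sci. \textbf{77}, 372 (2011).
\bibitem{MWA} N.~Manoj, Z.~Weinstein and J.~Alicea, \emph{Gapped parent Hamiltonians for the strongly deformed toric code}, arXiv:2607.28740.
\bibitem{HFH} J.~Haah, L.~Fidkowski and M.~B.~Hastings, \emph{Nontrivial quantum cellular automata in higher dimensions}, Commun. Math. Phys. \textbf{398}, 469 (2023).
\end{thebibliography}
\end{document}
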